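# A commutator proof of off-diagonal singular value decay for algebraic Riccati equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massei and Saluzzi proved that if an algebraic Riccati equation has quasiseparable coefficients, then the singular values of the off-diagonal blocks of its solution are bounded by Zolotarev numbers. We give a simpler proof by taking the commutator of the equation with a coordinate projection. No auxiliary Riccati equations or existence theory are needed. The proof also weakens the hypotheses and halves the rank parameter, to a value that cannot be lowered further.

## 1. The known theorem and what is new

We write $\|\cdot\|$ for the spectral norm and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, continued by zeros. The numerical range of $T$ is $W(T)$, and $\mathbb C^-$ is the open left half-plane.

The *off-diagonal blocks* of an $n\times n$ matrix $Y$ are the blocks $Y_{12},Y_{21}$ in the partitions
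$$
Y=\begin{bmatrix}Y_{11}&Y_{12}\\ Y_{21}&Y_{22}\end{bmatrix},\qquad Y_{11}\text{ of size }j\times j,\quad 1\le j<n .
$$
Their largest rank is the *quasiseparable order* of $Y$.

Throughout, $A,F,Q,X$ are real $n\times n$ matrices, $F,Q,X$ are symmetric, and
$$
A^\top X+XA-XFX+Q=0. \tag{1}
$$
Let $r_a,r_f,r_q$ be the quasiseparable orders of $A,F,Q$. Define the closed-loop matrix $C$ and the integer $s$ by
$$
C=A-FX,\qquad s=2r_a+r_f+r_q .
$$

For a nonzero rational function $g$, put $\tilde g(z)=1/g(-z)$. The Zolotarev numbers of a set $E\subset\mathbb C^-$ are
$$
Z_h(E,-E)=\inf_g\frac{\sup_E|g|}{\inf_{-E}|g|}=\inf_g\Big(\sup_E|g|\cdot\sup_E|\tilde g|\Big).
$$
Here $g=p/q$, where $p,q$ are coprime polynomials of degree at most $h$, and $g,\tilde g$ are bounded on $E$.

The main theorem of Massei and Saluzzi is the following.

**Theorem A** ([MS, Theorem 2.4]). *Suppose that $W(A)\subset\mathbb C^-$, that $F,Q\succeq0$, and that $X\succeq 0$ is the stabilizing solution of (1). For each nonempty index set $J=\{1,\dots,j\}$ or $J=\{j+1,\dots,n\}$, $1\le j\le n$, let $X^J\succeq0$ be the stabilizing solution of the Riccati equation whose coefficients are the principal submatrices $A_J,F_J,Q_J$. Let $E\subset\mathbb C^-$ contain the convex hull of all the sets $W(A_J-F_JX^J)$. Then every off-diagonal block $M$ of $X$ satisfies*
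$$
\sigma_{ht+1}(M)\le(1+\sqrt2)^2\,Z_h(E,-E)\,\|X\|\qquad(h\ge1), \tag{2}
$$
*where $t=4r_a+2r_f+2r_q$.*

To my knowledge, this is the best previous result of its kind for general quasiseparable $F$, and the proof in [MS] is the only one. Earlier work treats linear equations [MPR] and low-rank $F$ [KKM]. All three papers build on the singular value bound of Beckermann and Townsend [BT].

We prove a stronger statement.

**Theorem 1.** *If $W(C)\subset E\subset\mathbb C^-$, then every off-diagonal block $M$ of $X$ satisfies*
$$
\sigma_{hs+k}(M)\le(1+\sqrt2)^2\,Z_h(E,-E)\,\sigma_k(M)\qquad(h,k\ge1).
$$

**Theorem 1 implies Theorem A.** The index set $J=\{1,\dots,n\}$ gives $W(C)\subset E$. Now take $k=1$ and use $t=2s\ge s$ and $\sigma_1(M)\le\|X\|$.

Theorem 1 involves only one closed-loop matrix and needs no definiteness of $F$, $Q$ or $X$. It also halves $t$; the problem of reducing $t$ was raised in [MS, Remarks 1 and 2, and §5].

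Beyond elementary linear algebra, we use one result. It is the source of the constant in (2), and the proof in [MS] depends on it too.

**Crouzeix–Palencia inequality** [CP]. *For every square matrix $T$ and every rational function $f$ with no pole in $W(T)$,*
$$
\|f(T)\|\le(1+\sqrt2)\max_{W(T)}|f| .
$$

## 2. Proof of Theorem 1

Since $X$ is symmetric, we may assume that $M=X_{21}$ for some $j$.

**Step 1: differentiate the equation.** Let $P=\operatorname{diag}(I_j,0)$ and define
$$
\partial Y=PY-YP=\begin{bmatrix}0&Y_{12}\\-Y_{21}&0\end{bmatrix},
\qquad
D=\partial X=\begin{bmatrix}0&M^\top\\-M&0\end{bmatrix}.
$$
The nonzero singular values of $D$ are those of $M$, each taken twice. Thus $\sigma_{2i-1}(D)=\sigma_i(M)$ for all $i\ge1$.

Apply $\partial$ to (1). The product rule $\partial(YZ)=(\partial Y)Z+Y(\partial Z)$ gives
$$
C^\top D+DC=R,\qquad R:=X(\partial F)X-\partial(A^\top)X-X(\partial A)-\partial Q. \tag{3}
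$$
The four terms of $R$ have ranks at most $2r_f$, $2r_a$, $2r_a$ and $2r_q$. Hence $\operatorname{rank}R\le2s$.

**Step 2: apply a rational function.** Let $g=p/q$ be as in the definition of $Z_h(E,-E)$. The eigenvalues of $C$ lie in $E$, so $q(C)$ and $p(-C)$ are invertible.

The polynomial $q(z)p(w)-p(z)q(w)$ vanishes when $z=w$ and has degree at most $h$ in $z$. So there are polynomials $b_i$ with
$$
q(z)p(w)-p(z)q(w)=\sum_{i=0}^{h-1}z^i\,(z-w)\,b_i(w).
$$
Substitute left multiplication by $C^\top$ for $z$, and right multiplication by $-C$ for $w$. These two maps commute. Applying the resulting identity to $D$ and using (3), we get
$$
q(C^\top)\,D\,p(-C)-p(C^\top)\,D\,q(-C)=\sum_{i=0}^{h-1}(C^\top)^i\,R\,b_i(-C).
$$
The right side has rank at most $2hs$. Multiplying by $q(C^\top)^{-1}$ on the left and by $p(-C)^{-1}$ on the right shows that
$$
\operatorname{rank}\big(D-g(C)^\top D\,\tilde g(C)\big)\le2hs .
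$$
Since $\sigma_{r+i}(Y)\le\sigma_i(Z)$ whenever $\operatorname{rank}(Y-Z)\le r$, it follows that
$$
\sigma_{hs+k}(M)=\sigma_{2hs+2k-1}(D)\le\sigma_{2k-1}\big(g(C)^\top D\,\tilde g(C)\big)\le\|g(C)\|\,\|\tilde g(C)\|\,\sigma_k(M). \tag{4}
$$
By the Crouzeix–Palencia inequality,
$$
\|g(C)\|\,\|\tilde g(C)\|\le(1+\sqrt2)^2\sup_E|g|\cdot\sup_E|\tilde g| .
$$
Taking the infimum over $g$ completes the proof. $\blacksquare$

## 3. Credit and comparison with the earlier proof

Step 2 is the argument of [BT, Theorem 2.1 and Corollary 2.2]. It is written out here so that the proof does not rest on that theorem. If one quotes [BT], as [MS] does, then Step 1 is all the remaining work.

That differentiating (1) produces the operator $D\mapsto C^\top D+DC$ is classical; it underlies the Newton–Kleinman iteration [K]. Using commutators as derivations is also standard in the study of entrywise off-diagonal decay; see [GK]. The contribution here is to apply the commutator with a coordinate projection to the Riccati equation. This makes the differentiated coefficients low-rank and records the singular values of $M$ exactly.

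The proof in [MS] first deletes the off-diagonal blocks of $A,F,Q$, obtaining $A_0,F_0,Q_0$. It solves the resulting Riccati equation for a matrix $X_0$. It then subtracts the two equations and rewrites the difference as a Sylvester equation for $X-X_0$, with coefficients $(A_0-F_0X_0)^\top$ and $C$. The commutator removes three things that this route requires.

1. **An auxiliary solution.** One needs the existence, uniqueness and block diagonal form of $X_0$, which come from the theory of stabilizing solutions. Identity (3) involves only the given $X$.

2. **Auxiliary closed-loop matrices.** One must locate $W(A_0-F_0X_0)$ for every $j$. This is why Theorem A has a convex hull hypothesis involving $2n-1$ Riccati equations. Identity (3) has the same coefficient $C$ for every $j$.

3. **A change of normalization.** Applied to $X-X_0$, the bound of [BT] gives (2) with $\|X-X_0\|$ in place of $\|X\|$. The passage to $\|X\|$ is not explained in [MS], and it needs a further argument, as the next example shows. In our proof $\|D\|=\|M\|\le\|X\|$.

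For the example, take
$$
F=0,\qquad Q=I,\qquad A=\begin{bmatrix}-\varepsilon&1\\-1&-1\end{bmatrix},\qquad \varepsilon>0.
$$
The hypotheses of Theorem A hold with $E=W(A)$, and $X_0=\operatorname{diag}(\frac1{2\varepsilon},\frac12)$. The solution $X$ stays bounded as $\varepsilon\to0$, because the eigenvalues of $A$ still lie in $\mathbb C^-$ at $\varepsilon=0$. Hence $\|X-X_0\|/\|X\|\to\infty$.

**Remark on the constant.** Inequality (4) uses only (1), the degree bounds on $p$ and $q$, and the invertibility of $q(C)$ and $p(-C)$. Any estimate for functions of $C$ can therefore be inserted in it. For normal $C$, the spectral theorem gives Theorem 1 with constant $1$. The recent proofs of Crouzeix's conjecture [J, LS] replace $1+\sqrt2$ by $2$, and so give the constant $4$ in general. Our results do not depend on these preprints.

## 4. Two by-products

Neither result in this section is needed for Theorem 1 or Theorem A.

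### The rank parameter is optimal

**Proposition 2.** *Fix any $r_a,r_f,r_q\ge0$ with $s\ge1$. Theorem A becomes false if $t$ is replaced by a nonnegative integer smaller than $s$, whatever constant replaces $(1+\sqrt2)^2$. It fails already for $h=1$.*

*Proof.* Write $I_s=\Pi_1+\Pi_2+\Pi_3+\Pi_4$, where the $\Pi_i$ are diagonal $0$–$1$ matrices of ranks $r_a,r_a,r_f,r_q$. For small $\varepsilon>0$, let
$$
A=\begin{bmatrix}-I&\varepsilon\Pi_1\\ \varepsilon\Pi_2&-I\end{bmatrix},\quad
F=\begin{bmatrix}I&-\varepsilon\Pi_3\\ -\varepsilon\Pi_3&I\end{bmatrix},\quad
Q=\begin{bmatrix}3I&\varepsilon\Pi_4\\ \varepsilon\Pi_4&3I\end{bmatrix}.
$$
These matrices have quasiseparable orders $r_a,r_f,r_q$. They satisfy $W(A)\subset\mathbb C^-$ and $F,Q\succ0$.

At $\varepsilon=0$, the matrix $X=I$ solves (1), and the derivative of the left side with respect to $X$ is $Y\mapsto-4Y$. The implicit function theorem gives a symmetric solution
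$$
X=I+\frac\varepsilon4\begin{bmatrix}0&I_s\\ I_s&0\end{bmatrix}+O(\varepsilon^2).
$$
It is positive definite, and it is stabilizing because $C=-2I+O(\varepsilon)$. The same argument shows that every principal subproblem has closed-loop matrix $-2I+O(\varepsilon)$. So the hypotheses of Theorem A hold for a disc $E$ with centre $-2$ and radius $O(\varepsilon)$.

The function $g(z)=(z+2)/(z-2)$ satisfies $\tilde g=g$ and shows that $Z_1(E,-E)=O(\varepsilon^2)$. But for $t<s$, the $s\times s$ block $M=X_{21}$ has
$$
\sigma_{t+1}(M)\ge\sigma_s(M)=\varepsilon/4+O(\varepsilon^2),
$$
while $\|X\|\to1$. $\blacksquare$

### An explicit bound for every positive semidefinite $F$

The explicit bounds in [MS] require $F$ to be of low rank or invertible, and in the second case they involve its condition number. The intermediate case is left open in [MS, §5]. Inequality (4) covers it, with no hypothesis on $W(C)$. The rate below is not optimized.

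**Proposition 3.** *Suppose that $F,Q,X\succeq0$ and $A+A^\top\preceq-2aI$ with $a>0$. Put $\beta=1+\|F\|\|Q\|/(2a^2)$. Then every off-diagonal block $M$ of $X$ satisfies*
$$
\sigma_{hs+k}(M)\le\beta\left(1-\frac{a}{2\beta^{5/2}\|A\|}\right)^{h}\sigma_k(M)\qquad(h,k\ge1).
$$

*Proof.* Testing (1) on a unit eigenvector of $X$ for the eigenvalue $\|X\|$ gives $2a\|X\|\le\|Q\|$. Hence $G=I+a^{-1}\|F\|X$ satisfies $I\preceq G\preceq\beta I$. Since $a\le\|A\|$, we also have $\|C\|\le\|A\|+a(\beta-1)\le\beta\|A\|$.

By (1), $C^\top X+XC=-Q-XFX$. Together with $F^2\preceq\|F\|F$, this gives, for every real unit vector $v$,
$$
v^\top(C^\top G+GC)v\le-2a+2\|FXv\|-a^{-1}\|FXv\|^2\le-a .
$$
Thus $T=G^{1/2}CG^{-1/2}$ satisfies $T+T^\top\preceq-(a/\beta)I$ and $\|T\|\le b:=\beta^{3/2}\|A\|$. In particular, $T-bI$ and $C-bI$ are invertible. For every real $v$,
$$
\|(T-bI)v\|^2-\|(T+bI)v\|^2=-4b\,v^\top Tv\ge\frac{2ab}{\beta}\|v\|^2\ge\frac{a}{2\beta b}\|(T-bI)v\|^2 .
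$$
Therefore $\|(T+bI)(T-bI)^{-1}\|^2\le1-a/(2\beta b)$.

Now apply (4) with $p(z)=(z+b)^h$ and $q(z)=(z-b)^h$. Here $\tilde g=g$, and
$$
\|g(C)\|^2\le\beta\,\|g(T)\|^2\le\beta\Big(1-\frac a{2\beta b}\Big)^h .\qquad\blacksquare
$$

## References

- **[BT]** B. Beckermann and A. Townsend, *On the singular values of matrices with displacement structure*, SIAM J. Matrix Anal. Appl. 38 (2017), 1227–1248.
- **[CP]** M. Crouzeix and C. Palencia, *The numerical range is a $(1+\sqrt2)$-spectral set*, SIAM J. Matrix Anal. Appl. 38 (2017), 649–655.
- **[GK]** K. Gröchenig and A. Klotz, *Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices*, arXiv:0904.0386.
- **[J]** S. Jin, *The numerical range is a 2-spectral set*, Preprints.org, manuscript 202607.1919 (2026).
- **[K]** D. Kleinman, *On an iterative technique for Riccati equation computations*, IEEE Trans. Automat. Control 13 (1968), 114–115.
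- **[KKM]** D. Kressner, P. Kürschner and S. Massei, *Low-rank updates and divide-and-conquer methods for quadratic matrix equations*, Numer. Algorithms 84 (2020), 717–741.
- **[LS]** E. Lorist and F. Schwenninger, *A solution to Crouzeix's conjecture*, arXiv:2608.03841 (2026).
- **[MPR]** S. Massei, D. Palitta and L. Robol, *Solving rank-structured Sylvester and Lyapunov equations*, SIAM J. Matrix Anal. Appl. 39 (2018), 1564–1590.
- **[MS]** S. Massei and L. Saluzzi, *On the data-sparsity of the solution of Riccati equations with applications to feedback control*, arXiv:2408.16569.
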